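\documentclass[journal,10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Inverse Determinant Sums of Division Algebra Codes\\ by Packing and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vehkalahti, Lu and Luzzi determined the growth exponent of the inverse determinant sums of orders in division algebras with rational or complex quadratic center, and showed that it is the growth exponent of the unit group. Their proof uses the Hey zeta function, ergodic point counting in Lie groups and root systems. This work gives a short elementary proof. A packing and covering argument compares the sum with a Lebesgue integral, and Gram--Schmidt orthogonalization evaluates the integral. The growth of the unit group then follows from that of the sum. The proof determines both up to constant factors, for any number of receive antennas.
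\end{abstract}

\begin{IEEEkeywords}
division algebra, space-time block codes, inverse determinant sum, non-vanishing determinant (NVD), unit group, geometry of numbers, diversity-multiplexing gain trade-off (DMT).
\end{IEEEkeywords}

\section{Introduction}

In this paper we estimate the sums $\sum|\det X|^{-2n_r}$, where $X$ runs over the nonzero points of norm at most $M$ in a lattice of $n\times n$ matrices. Such a sum controls the union bound for a space-time lattice code on the Rayleigh fading channel with $n_r$ receive antennas.

The main theorem of Vehkalahti, Lu and Luzzi \cite[Theorems 6.10, 6.17 and 6.18]{VLL} concerns the lattice given by an order in a division algebra of index $n$. It states that the sum and the number of units of norm at most $M$ are both $M^{T+o(1)}$, where
\begin{itemize}
\item $T=2n^2-2n$ if the center is complex quadratic and $n_r\geq n$;
\item $T=n^2-n$ if the center is $\Q$, the infinite place is unramified and $n_r\geq n/2$;
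\item $T=n^2-2n$ if the center is $\Q$, the infinite place is ramified and $n_r\geq n/2$.
\end{itemize}

We prove this theorem by the integral test. The usual form of the test places a Euclidean ball of fixed radius around each lattice point. That does not work here, because the determinant can change enormously on such a ball. We place around $X$ a set $X(I+\mathcal{U})$ instead, where $\mathcal{U}$ is a ball whose radius is chosen to make the volume of the set independent of $X$. As the determinants in the lattice stay away from zero, small sets of this shape are disjoint, and large ones cover all matrices whose determinant is not too small.

\subsection{Contents of the paper}
Section \ref{sec:players} fixes the notation. Section \ref{sec:lattices} states the comparison between sum and integral and the size of the integral. In Section \ref{sec:algebras} we deduce the main theorem, and in Section \ref{sec:dmt} its consequences for the DMT. The two propositions of Section \ref{sec:lattices} are proved in Section \ref{sec:proofs}, which uses only linear algebra and integration.

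\subsection{Related work}
The proof in \cite{VLL} splits the sum into cosets of the unit group and bounds the sum over cosets with the Hey zeta function. It realizes the units of norm one as a cocompact lattice in a Lie group, counts points in each coset with an ergodic theorem of Gorodnik and Nevo, and computes $T$ from restricted roots and highest weights. The later work \cite{LV} keeps this framework.

The argument closest to ours is that of Luzzi, Vehkalahti and Gorodnik \cite{LVG}. They bound a related sum from above by an integral, using a compact fundamental domain for the units in place of the counting theorem. They still need cocompactness, the splitting into cosets, a count of ideals, and the Haar measure in Cartan coordinates. Comparing sum and integral in the ambient vector space removes all four.

That the NVD property alone determines the DMT was shown by Elia \emph{et al.} \cite{EKPKL} for full lattices of complex matrices, and by Vehkalahti and Luzzi \cite{VL} for real and quaternionic ones. Those proofs bound the minimum distance of the received constellation and bypass the sums. For real matrices, the exponent $n^2-n$ appears as the growth of a Euclidean volume in the work of Kim and Oh \cite{KO}. Their counting theorem excludes lattices with integral determinants, and hence orders.

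Our tools are classical. The separation \eqref{eq:sep} is the basic property of admissible lattices, exploited for diagonal matrices by Skriganov \cite{Skr}. Lemma \ref{lem:cover} is a weak form of a transference theorem of Hlawka, see \cite[Chapter XI]{Cas}. Lemma \ref{lem:slow} says that our norms vary slowly in the sense of H\"ormander \cite[Section 1.4]{Hor}. The coordinates in Subsection \ref{sub:integral} are those of the Bartlett decomposition \cite[Section 3.2]{Mui}. The finiteness of the number of cosets of bounded determinant is a familiar step in the proofs of Dirichlet's unit theorem and Hey's compactness theorem, see \cite{Kle}. We prove each of these facts in the form we need. For the main theorem we quote only the textbook facts on central simple algebras listed in Subsection \ref{sub:codes}, which \cite{VLL} also uses.

\subsection{Main contributions of this paper}
\begin{itemize}
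\item One elementary proof for all three cases of the main theorem of \cite{VLL}, including the statement on units.
\item The order of magnitude of the sums up to constant factors, for every positive exponent, and so for every $n_r\geq1$.
\end{itemize}

\section{The Players}\label{sec:players}

\subsection{Matrix lattices and their sums}
We write $\norm{X}_F$ for the Frobenius norm and $\norm{X}$ for the operator norm of $X\in M_n(\C)$. Recall that $\norm{XY}_F$ is at most $\norm{X}\,\norm{Y}_F$ and at most $\norm{X}_F\norm{Y}$. Let $B(M)=\{X:\norm{X}_F\leq M\}$.

A $k$-dimensional \emph{lattice} $L\subset M_n(\C)$ is the $\Z$-span of $k$ matrices that are independent over $\R$. It is an \emph{NVD lattice} if $|\det X|$ has a positive lower bound on $L\setminus\{0\}$. For such a lattice and a real $s>0$ we put
\[
L(M)=(L\cap B(M))\setminus\{0\},\qquad S_L^s(M)=\sum_{X\in L(M)}|\det X|^{-s}.
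\]

The notation $f\ll g$ means that $f(M)\leq cg(M)$ for all large $M$, with $c$ independent of $M$. We write $f\asymp g$ if $f\ll g$ and $g\ll f$. As in \cite{VLL}, $f\doteq g$ means that $\log f/\log M$ and $\log g/\log M$ have the same limit.

\subsection{Three matrix spaces}
Let $\K$ be $\C$, $\R$ or the quaternions $\Hh$, and let $b=\dim_\R\K$. Throughout, $V=M_m(\K)$ is one of the following real subalgebras of $M_n(\C)$.
\[
\begin{array}{c|c|c|c|c|c}
V & m & b & k=bm^2 & T=bm(m-1) & s_0=bm/n\\ \hline
M_n(\C) & n & 2 & 2n^2 & 2n^2-2n & 2\\
M_n(\R) & n & 1 & n^2 & n^2-n & 1\\
M_{n/2}(\Hh) & n/2 & 4 & n^2 & n^2-2n & 2
\end{array}
\]
In the last row we identify $\Hh^m=\C^m\oplus\mathbf{j}\C^m$ with $\C^n$, scalars acting on the right. The matrix $A_1+\mathbf{j}A_2$ then becomes
$\left(\begin{smallmatrix}A_1&-\overline{A_2}\\ A_2&\overline{A_1}\end{smallmatrix}\right)$.
The symbols $\det$, $\norm{\cdot}$ and $\norm{\cdot}_F$ always refer to the complex $n\times n$ matrix.

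The space $V$ has real dimension $k$, and volume means Lebesgue measure on $V$. Put
\[
\nu(X)=|\det X|^{1/n},\qquad\text{so that}\qquad \nu(XY)=\nu(X)\nu(Y),\quad \nu(X)\leq\norm{X}.
\]
A matrix $X\in V$ multiplies volumes in $\K^m$ by $\nu(X)^{bm}$. Indeed, this number is $|\det X|$ when $\K^m=\R^n$, and $|\det X|^2$ when $\K^m=\C^n$. Left multiplication acts on the $m$ columns separately, so for measurable $E\subset V$
\begin{equation}\label{eq:jac}
\Vol(XE)=\nu(X)^k\Vol(E).
\end{equation}

\section{Inverse Determinant Sums Over NVD Lattices}\label{sec:lattices}

Fix $s>0$. The continuous counterpart of $S_L^s(M)$ is
\[
J(a,M)=\int_{Y\in V\cap B(M),\ \nu(Y)\geq a}|\det Y|^{-s}\,dY .
\]

\begin{proposition}\label{prop:compare}
Let $L\subset V$ be a $k$-dimensional lattice with $|\det X|\geq1$ for all nonzero $X\in L$. There is a constant $R>0$ such that
\[
J(2R,M/2)\ll S_L^s(M)\ll J(1/2,2M).
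\]
\end{proposition}
\begin{IEEEproof}
See Subsection \ref{sub:compare}.
\end{IEEEproof}

\begin{proposition}\label{prop:integral}
For each fixed $a>0$ we have $J(a,M)\asymp G_s(M)$, where
\[
G_s(M)=\begin{cases}M^T,& s>s_0,\\ M^T\log M,& s=s_0,\\ M^{k-ns},& s<s_0.\end{cases}
\]
\end{proposition}
\begin{IEEEproof}
See Subsection \ref{sub:integral}.
\end{IEEEproof}

\begin{thm}\label{thm:nvd}
Let $L\subset V$ be a $k$-dimensional NVD lattice and let $P_1,P_2\in M_n(\C)$ be invertible. Then
\[
S^s_{P_1LP_2}(M)\asymp G_s(M).
\]
\end{thm}
\begin{IEEEproof}
We have $G_s(cM)\asymp G_s(M)$ for each fixed $c>0$. The map $X\mapsto P_1XP_2$ multiplies determinants by a constant, and norms by factors lying between two positive constants. We may therefore take $P_1=P_2=I$, and for the same reason rescale $L$ so that $|\det X|\geq 1$ on $L\setminus\{0\}$. Now apply the two propositions.
\end{IEEEproof}

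\section{The Growth of Inverse Determinant Sums of Division Algebra Codes}\label{sec:algebras}

\subsection{Lattices from division algebras}\label{sub:codes}
Let $F\subset\C$ be $\Q$ or a complex quadratic field, and let $\D$ be a division algebra with center $F$ and index $n$, so that $\dim_F\D=n^2$. Let $\psi:\D\to M_n(\C)$ be a unital $F$-algebra homomorphism, for example the left regular representation of a cyclic algebra used in \cite{VLL}. Let $\Lambda$ be an \emph{order}, that is, a subring containing $1$ which is the $\Z$-span of a $\Q$-basis of $\D$. Every $\OO_F$-order is of this kind. Its unit group is denoted by $\Lambda^*$.

We use three standard facts \cite{Rei}.
\begin{itemize}
\item A central simple algebra stays central simple when its base field is extended.
\item (Wedderburn, Frobenius) A central simple $\R$-algebra of dimension $n^2$ is isomorphic to $M_n(\R)$ or $M_{n/2}(\Hh)$.
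\item (Skolem--Noether) Every $\C$-algebra automorphism of $M_n(\C)$ is inner.
\end{itemize}
If $F$ is complex quadratic, we take $V=M_n(\C)$. If $F=\Q$, we take $V$ to be whichever of $M_n(\R)$ and $M_{n/2}(\Hh)$ is isomorphic to $\D\otimes_\Q\R$. By definition, the infinite place is \emph{ramified} when it is the latter. The numbers $k$, $T$ and $s_0$ are those of $V$.

\begin{lemma}\label{lem:order}
For some invertible $A\in M_n(\C)$, the set $L=A\psi(\Lambda)A^{-1}$ is a $k$-dimensional lattice in $V$. For each nonzero $x\in\Lambda$,
\begin{equation}\label{eq:index}
|\det\psi(x)|^{k/n}=[\Lambda:x\Lambda]\geq1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
For the first claim we argue as in \cite[Section IX]{VLL}. The algebra $\D\otimes_F\C$ is simple of dimension $n^2$, so $\psi$ extends to an isomorphism $\D\otimes_F\C\to M_n(\C)$. If $F$ is complex quadratic, then $\D\otimes_F\C=\D\otimes_\Q\R$, and we take $A=I$. If $F=\Q$, an isomorphism $\D\otimes_\Q\R\to V$ extends in the same way to a second isomorphism $\D\otimes_\Q\C\to M_n(\C)$, and the two differ by conjugation with some $A$. In either case $\phi=A\psi A^{-1}$ extends to an isomorphism $\D\otimes_\Q\R\to V$, so it takes a $\Z$-basis of $\Lambda$ to an $\R$-basis of $V$.

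Since $\D$ is a division algebra, $\phi(x)$ is invertible. The index of the sublattice $\phi(x)L$ in $L$ is the ratio of their covolumes, which is $\nu(\phi(x))^k=|\det\psi(x)|^{k/n}$ by \eqref{eq:jac}.
\end{IEEEproof}

\subsection{The sum and the unit group}

\begin{thm}\label{thm:main}
With the above notation, for every $s>0$ and every subgroup $\Gamma$ of finite index in $\Lambda^*$,
\[
S^s_{\psi(\Lambda)}(M)\asymp G_s(M)\qquad\text{and}\qquad |\psi(\Gamma)\cap B(M)|\asymp M^T.
\]
In particular, for every $n_r\geq1$,
\[
S^{2n_r}_{\psi(\Lambda)}(M)\doteq|\psi(\Lambda^*)\cap B(M)|\doteq
\begin{cases}
M^{2n^2-2n},& F\text{ complex quadratic},\\
M^{n^2-n},& F=\Q,\text{ infinite place unramified},\\
M^{n^2-2n},& F=\Q,\text{ infinite place ramified}.
\end{cases}
\]
\end{thm}
\begin{IEEEproof}
The estimate for $S^s=S^s_{\psi(\Lambda)}$ follows from Lemma \ref{lem:order} and Theorem \ref{thm:nvd}. As $s_0\leq2$, it gives $S^{2n_r}(M)\doteq M^T$ for all $n_r\geq 1$, and also
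\[
S^3(M)\asymp S^4(M)\asymp M^T.
\]
By \eqref{eq:index} every unit has $|\det\psi(x)|=1$, and so $|\psi(\Gamma)\cap B(M)|\leq S^3(M)\ll M^T$.

For the lower bound, let $\Lambda_C$ be the set of nonzero $x\in\Lambda$ with $|\det\psi(x)|\leq C$. Every term of $S^4$ is at most $1$, and separating the terms that come from $\Lambda_C$ gives
\[
S^4(M)\leq|\psi(\Lambda_C)\cap B(M)|+C^{-1}S^3(M).
\]
Hence $|\psi(\Lambda_C)\cap B(M)|\gg M^T$ for a large enough constant $C$, which we now fix.

The group $\Lambda\cong\Z^k$ has finitely many subgroups of index at most $C^{k/n}$. By \eqref{eq:index}, the elements $x\in\Lambda_C$ thus give only finitely many sets $x\Lambda$. If $x\Lambda=y\Lambda$, then $y^{-1}x$ and its inverse lie in $\Lambda$, so $x\in y\Lambda^*$. It follows that $\Lambda_C\subset a_1\Gamma\cup\dots\cup a_l\Gamma$ for some nonzero $a_1,\dots,a_l\in\Lambda$. With $\kappa=\max_i\norm{\psi(a_i)^{-1}}$ we have $\norm{\psi(u)}_F\leq\kappa\norm{\psi(a_iu)}_F$ for $u\in\Gamma$, and therefore
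\[
M^T\ll|\psi(\Lambda_C)\cap B(M)|\leq l\,|\psi(\Gamma)\cap B(\kappa M)|.
\]
Replacing $M$ by $M/\kappa$ completes the proof.
\end{IEEEproof}

\begin{remark}
One may take $\Gamma=\Lambda^1$, the group of units of determinant one, because $\det\psi$ maps $\Lambda^*$ into the finite group $\OO_F^*$. By Theorem \ref{thm:nvd}, the estimate for the sum also holds for $P\psi(\Lambda)$ with $P$ invertible. This covers principal ideals, and in particular the Golden code.
\end{remark}

\begin{exam}
For $\gamma=\pm3$, the matrices
$\left(\begin{smallmatrix}x_1&\gamma\overline{x_2}\\ x_2&\overline{x_1}\end{smallmatrix}\right)$ with $x_1,x_2\in\Z[i]$
form the two codes compared in \cite{VLL}. For $\gamma=3$ we have $V=M_2(\R)$ and $S^2(M)\asymp M^2$. For $\gamma=-3$ we have $V=M_1(\Hh)$ and $S^2(M)\asymp\log M$.
\end{exam}

\section{Corollaries to the DMT}\label{sec:dmt}

Let $L=\psi(\Lambda)$. At signal-to-noise ratio $\rho$ and multiplexing gain $r\in(0,1]$, consider the code $\rho^{-rn/k}L(\rho^{rn/k})$ on the Rayleigh fading channel.

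\begin{corollary}
For every $n_r\geq1$, the diversity gain of this scheme satisfies
\[
d(r)\geq nn_r-r\cdot\begin{cases} n_r+n-1,& V=M_n(\C),\\ 2n_r+n-1,& V=M_n(\R),\\ 2n_r+n-2,& V=M_{n/2}(\Hh).\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
The probability of confusing two codewords with difference $\Delta$ is at most a constant times $\rho^{-nn_r}|\det\Delta|^{-2n_r}$ \cite{TSC}. By the union bound, the error probability is at most a constant times
$\rho^{-nn_r(1-2nr/k)}S_L^{2n_r}(2\rho^{rn/k})$. Theorem \ref{thm:main} gives $d(r)\geq nn_r-rn(2nn_r+T)/k$, and it remains to insert $k$ and $T$.
\end{IEEEproof}

These are the bounds of \cite[Section VII]{VLL}, without the restriction on $n_r$. They also follow from the complete DMT curves in \cite{EKPKL} and \cite{VL}.

\section{Proofs of Section \ref{sec:lattices}}\label{sec:proofs}

\subsection{Packing and covering}\label{sub:compare}
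Let $L$ be as in Proposition \ref{prop:compare}. To each invertible $X\in V$ we attach the norm
\[
\norm{Z}_X=\nu(X)\,\norm{X^{-1}Z},\qquad Z\in V.
\]
Let $\omega$ be the volume of $\{Z\in V:\norm{Z}<1\}$. By \eqref{eq:jac}, a ball of radius $\delta$ for $\norm{\cdot}_X$ has volume $\omega\delta^k$, whatever $X$ is. Moreover $\norm{Z}_X\geq\nu(X)\nu(X^{-1}Z)=\nu(Z)$, and so
\begin{equation}\label{eq:sep}
\norm{Z-Z'}_X\geq1\qquad\text{for distinct }Z,Z'\in L.
\end{equation}
Put $R=2^k\Vol(V/L)/\omega$.

\begin{lemma}\label{lem:cover}
In each of the norms $\norm{\cdot}_X$, every $Y\in V$ is at distance less than $R$ from $L$.
\end{lemma}
\begin{IEEEproof}
Let $\delta$ be this distance. We may assume that $\delta>0$ and, after subtracting a nearest lattice point, that $Y=\delta W$ with $\norm{W}_X=1$. For $0\leq t\leq\delta$ and $Z\in L$,
\[
\norm{tW-Z}_X\geq\norm{Y-Z}_X-(\delta-t)\geq t.
\]
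Together with \eqref{eq:sep}, this shows that the points $jW+Z$, for $j=0,\dots,\lfloor\delta\rfloor$ and $Z\in L$, have mutual distances at least $1$. The open balls of radius $1/2$ around the points $jW$ are therefore disjoint, and their union maps injectively to $V/L$. Comparing volumes gives $\lfloor\delta\rfloor+1\leq R$.
\end{IEEEproof}

\begin{lemma}\label{lem:slow}
Let $X,Y\in V$, with $X$ invertible and $\norm{Y-X}_X\leq\nu(X)/2$. Then $Y$ is invertible,
\[
\nu(Y)\leq2\nu(X),\qquad\norm{Y}_F\leq2\norm{X}_F,\qquad\norm{\cdot}_Y\leq4\norm{\cdot}_X,
\]
and the same three inequalities hold with $X$ and $Y$ exchanged.
\end{lemma}
\begin{IEEEproof}
The hypothesis says that $U=X^{-1}Y$ satisfies $\norm{U-I}\leq1/2$. Thus $U$ is invertible, and $\norm{U}$ and $\norm{U^{-1}}$ are at most $2$. The inequalities follow from $Y=XU$ and $Y^{-1}=U^{-1}X^{-1}$. The exchanged ones follow from $X=YU^{-1}$ and $X^{-1}=UY^{-1}$.
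\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:compare}]
For nonzero $X\in L$ let $E(X,\delta)=\{Y\in V:\norm{Y-X}_X<\delta\}$.

\emph{Packing.} Let $X\in L(M)$ and $Y\in E(X,1/8)$. Since $\nu(X)\geq1$, Lemma \ref{lem:slow} applies and gives
\[
\nu(Y)\geq\tfrac12,\qquad\norm{Y}_F\leq2M,\qquad|\det X|^{-s}\leq2^{ns}|\det Y|^{-s},\qquad\norm{Y-X}_Y<\tfrac12 .
\]
By \eqref{eq:sep} for the norm $\norm{\cdot}_Y$, at most one $X\in L$ satisfies the last inequality. The sets $E(X,1/8)$ are therefore disjoint. Integrating the third inequality over each of them and summing, we obtain
\[
\omega\,8^{-k}S_L^s(M)\leq2^{ns}J(1/2,2M).
\]

\emph{Covering.} Let $Y\in V\cap B(M/2)$ with $\nu(Y)\geq2R$. Lemma \ref{lem:cover} gives $X\in L$ with $\norm{X-Y}_Y<R\leq\nu(Y)/2$. By Lemma \ref{lem:slow} with the roles reversed, $X$ is invertible, hence nonzero, and
\[
\norm{X}_F\leq M,\qquad|\det Y|^{-s}\leq2^{ns}|\det X|^{-s},\qquad\norm{Y-X}_X<4R .
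\]
Each such $Y$ thus lies in $E(X,4R)$ for some $X\in L(M)$ that satisfies the middle inequality. Consequently
\[
J(2R,M/2)\leq2^{ns}\,\omega\,(4R)^k\,S_L^s(M),
\]
which is the lower bound.
\end{IEEEproof}

\subsection{The integral}\label{sub:integral}

\begin{IEEEproof}[Proof of Proposition \ref{prop:integral}]
We ignore the singular matrices, which have measure zero. Let $y_1,\dots,y_m\in\K^m$ be the columns of $Y$. Write $y_j=p_j+q_j$, where $p_j$ lies in the right $\K$-span of $y_{j+1},\dots,y_m$ and $q_j$ is orthogonal to this span. Let $\ell_j=|q_j|$ be the Euclidean length of $q_j$. Then $Y$ is the product of an isometry, with columns $q_j/\ell_j$, and a triangular matrix with diagonal $\ell_1,\dots,\ell_m$. It therefore multiplies volumes in $\K^m$ by $(\ell_1\cdots\ell_m)^b$, which means that
\[
\nu(Y)^m=\ell_1\cdots\ell_m .
\]
So $J(a,M)$ is the integral of $f(\ell_1\cdots\ell_m)$ over $V\cap B(M)$, where $f(t)=t^{-ns/m}$ for $t\geq a^m$ and $f(t)=0$ otherwise.

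Let $\Omega$ be the set of $Y$ with $|p_j|\leq M$ and $|q_j|\leq M$ for all $j$. Since $\sum_j|y_j|^2\leq\norm{Y}_F^2\leq2\sum_j|y_j|^2$, we have $V\cap B(M)\subset\Omega\subset B(2\sqrt m\,M)$. It suffices to show that the integral $J_\Omega$ of the same function over $\Omega$ has order $G_s(M)$.

We integrate over $y_1$, then over $y_2$, and so on. When the later columns are fixed, $p_j$ and $q_j$ range over balls of radius $M$ in orthogonal spaces of real dimensions $b(m-j)$ and $bj$. The integrand depends on $y_j$ only through $\ell_j$. Thus $p_j$ contributes a constant times $M^{b(m-j)}$, and polar coordinates for $q_j$ give a constant times $\ell_j^{bj-1}d\ell_j$. As $\sum_jb(m-j)=T/2$, there is a constant $c>0$ such that
\[
J_\Omega=cM^{T/2}\int_{[0,M]^m}f(\ell_1\cdots\ell_m)\prod_{j=1}^m\ell_j^{bj-1}\,d\ell_j .
\]
Replace $\ell_1$ by the variable $t=\ell_1\cdots\ell_m$, so that $\ell_1^{b-1}d\ell_1=(\ell_2\cdots\ell_m)^{-b}\,t^{b-1}dt$. Then put $\ell_j=Mu_j$ for $j\geq2$. This produces a second factor $M^{T/2}$, and the condition $\ell_1\leq M$ becomes $u_2\cdots u_m\geq t/M^m$. For $M>a$ we obtain
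\begin{equation}\label{eq:onedim}
J_\Omega=cM^T\int_{a^m}^{M^m}t^{\,n(s_0-s)/m}\;h(t/M^m)\,\frac{dt}{t},
\qquad
h(\tau)=\int_{\substack{u\in[0,1]^{m-1}\\ u_2\cdots u_m\geq\tau}}\ \prod_{j=2}^mu_j^{b(j-1)-1}\,du_j ,
\end{equation}
where $h=1$ if $m=1$.

The exponents of the $u_j$ are nonnegative, so $0\leq h\leq1$. Also $h(\tau)\geq h(1/2)>0$ for $\tau\leq1/2$. We bound the $t$-integral in \eqref{eq:onedim} from above by dropping $h$, and from below by keeping only $t\leq M^m/2$. Both bounds have order $1$ if $s>s_0$, order $\log M$ if $s=s_0$, and order $M^{n(s_0-s)}$ if $s<s_0$. Since $T+ns_0=k$, we conclude that $J_\Omega\asymp G_s(M)$.
\end{IEEEproof}

\section{Concluding Remarks and Suggestions for Further Work}

The three exponents of \cite{VLL} are the values of the single expression $T=k-ns_0$. They depend only on the space $V$ that the lattice fills. In the estimate of the sum, the ring structure of the order serves only to supply the NVD property.

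Packing and covering lose constant factors. The method therefore does not give leading constants, which ergodic counting does provide for the unit group and which the main theorem does not involve. It would be interesting to know whether a more careful choice of the sets $E(X,\delta)$ gives bounds sharp enough to rank two codes with the same exponent.

\end{document}
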